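\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,ytableau}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Skew Schur coincidences of small Frobenius rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reiner, Shaw and van Willigenburg conjectured in 2007 that all equalities between skew Schur functions of Frobenius rank at most three are generated by rotation, composition with ribbons, amalgamated composition, and reversal of ribbon staircases. We disprove this conjecture with a pair of diagrams of rank two having $22$ cells each, and we give exponentially many further examples in every rank $r\ge 2$. We also determine the full equivalence classes of a family of these examples.
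\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D$ and $D'$ be skew diagrams, and write $D\sim D'$ if their skew Schur functions are equal. This paper disproves a conjecture of Reiner--Shaw--van Willigenburg describing the relation $\sim$ on diagrams of Frobenius rank at most three, that is, on diagrams that can be cut into at most three ribbons.

In rank one, the relation was determined by Billera--Thomas--van Willigenburg \cite{BTvW}. For general diagrams, Reiner--Shaw--van Willigenburg listed four sources of equalities \cite[\S7]{RSvW}. We write $\approx$ for the equivalence relation they generate. It accounts for all but six of the equalities among diagrams with at most $18$ cells, and \cite[Conjecture 9.1]{RSvW} asserts that $\approx$ and $\sim$ agree in rank at most three. Our main result is the following; the definitions are in Section~\ref{sec:prelim}.

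\begin{theorem}\label{thm:main}
The connected skew diagrams
\[
D=(12,10,7,7,5,2)/(9,6,3,2,1),\qquad D'=(12,11,8,7,6,3)/(10,7,4,2,2)
\]
have Frobenius rank two, and $D\sim D'$ but $D\not\approx D'$. Thus \cite[Conjecture 9.1]{RSvW} is false.

More generally, fix $r\ge2$ and put $\rho=\max(4,2r-1)$. As $n\to\infty$, at least $2^{(1-o(1))n/\rho}$ connected skew diagrams $D$ of rank $r$ with $n$ diagonals admit a diagram $D'$ with $D\sim D'$ and $D\not\approx D'$.
\end{theorem}

This follows from a more precise statement, Theorem~\ref{thm:family}, which shows that the $\approx$-class of each of our diagrams contains only the diagram and its rotation. In Theorem~\ref{thm:class} we find the whole $\sim$-class for a family of rank two examples, including the one above.

The closest earlier work is that of McNamara--van Willigenburg \cite{MvW}. Their composition $D\circ_W E$ unifies the constructions of \cite{RSvW} and explains the six exceptional equalities; further identities were found by Yeats \cite{Yeats}. The equalities we use are instances of the construction of \cite{MvW}, and we make no claim to them (see Remark~\ref{rem:mvw}). Our contribution is to prove that they lie outside $\approx$, already in ranks two and three. The general classification proposed in \cite[Conjecture 5.7]{MvW} is consistent with our examples, and we do not settle it, even in rank at most three. The problem of classifying these coincidences is recorded as open in the recent paper \cite{ChanPak}.

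\section{Preliminaries}\label{sec:prelim}

Skew diagrams are drawn in English notation and considered up to translation. We write $D^*$ for the rotation of $D$ by $180$ degrees. A \emph{ribbon} is a connected skew diagram containing no $2\times2$ square. The complete symmetric functions are denoted $h_j$, with $h_0=1$ and $h_j=0$ for $j<0$.

Let $D$ be connected, and number its diagonals $1,\dots,n$ from southwest to northeast. The boundary of $D$ consists of two lattice paths, upper and lower, from its southwest corner to its northeast corner. Each has $n+1$ steps, which we number $0,\dots,n$.

\begin{definition}
A position $x\in\{0,\dots,n\}$ is
\begin{enumerate}
\item \emph{opening} if step $x$ goes north on the upper path and east on the lower path;
\item \emph{closing} if step $x$ goes east on the upper path and north on the lower path;
\item \emph{flat} otherwise. In this case we put $\eps(x)=0$ if both steps go east, and $\eps(x)=1$ if both go north.
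\end{enumerate}
We write $O$ and $C$ for the sets of opening and closing positions.
\end{definition}

Thus $0\in O$, $n\in C$, and the number of cells on diagonal $x$ is
\[
d_x=|O\cap[0,x)|-|C\cap[0,x)|.
\]
Conversely, let $O,C\subset\{0,\dots,n\}$ be disjoint sets of equal size with $d_x\ge1$ for $1\le x\le n$. Then each $\{0,1\}$-valued function $\eps$ on the remaining positions determines a connected skew diagram. The number $|O|$ is the \emph{Frobenius rank} of $D$; it is the least number of ribbons into which $D$ can be cut \cite{Stanley}. We call diagonal $x$ \emph{thick} if $d_x\ge2$, and \emph{thin} otherwise.

\begin{definition}
The \emph{word} of a ribbon with $n$ cells is the function on $\{1,\dots,n-1\}$ whose value at $x$ is $0$ or $1$ according as cell $x+1$ is east or north of cell $x$. A word has \emph{period} $p$ if its values at $x$ and $x+p$ agree whenever both are defined.
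\end{definition}

The southeasternmost cells of the diagonals of $D$ form a ribbon, the \emph{southeast border}. Removing it, and repeating on each connected component of what remains, gives the \emph{southeast decomposition} of $D$. The northwest border and decomposition are defined in the same way. Since the borders follow the two boundary paths, their words are as follows:
\begin{equation}\label{eq:borders}
\begin{array}{c|ccc}
 & x\text{ flat} & x\in O & x\in C\\ \hline
\text{southeast border} & \eps(x) & 0 & 1\\
\text{northwest border} & \eps(x) & 1 & 0
\end{array}
\end{equation}

We now recall the four families of equalities in the conjecture, together with the features of the constructions that we need. They are Proposition 7.1 and Theorems 7.6, 7.20 and 7.30 of \cite{RSvW}. In (R2) and (R3), $\alpha\sim\alpha'$ are ribbons with $k$ cells.

\begin{enumerate}
\item[(R1)] \emph{Rotation.} One has $D\sim D^*$.

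\item[(R2)] \emph{Composition.} Let $E\sim E'$ be skew diagrams. The diagram $\alpha\circ E$ consists of $k$ translates of $E$, placed on consecutive disjoint blocks of diagonals. The diagram $E\circ\alpha$ consists of disjoint translates of $\alpha$, one for each cell of $E$; a cell on diagonal $j$ gives a translate on diagonals $(j-1)k+1,\dots,jk$. One has
\[
\alpha'\circ E\sim\alpha\circ E\sim\alpha\circ E^*,\qquad
E'\circ\alpha\sim E\circ\alpha\sim E\circ\alpha'.
\]

\item[(R3)] \emph{Amalgamated composition.} Here $E$ is connected, its first $w$ diagonals and its last $w$ diagonals each form a copy of a nonempty ribbon $\omega$, and these copies are separated by at least one diagonal. The diagram $\alpha\circ_\omega E$ is a union of $k$ translates of $E$. In consecutive translates, the last $\omega$ of one and the first $\omega$ of the next occupy the same diagonals, and they either coincide or lie side by side, as prescribed by $\alpha$. Whenever the construction is defined, one has
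\[
\alpha'\circ_\omega E\sim\alpha\circ_\omega E\sim\alpha\circ_{\omega^*}E^*.
\]

\item[(R4)] \emph{Ribbon staircases.} Here the southeast (or northwest) border of $D$ is a chain of copies of one ribbon, with consecutive copies overlapping in a fixed nonempty ribbon $\omega$. Every other ribbon of the southeast (or northwest) decomposition occupies the same diagonals as a run of consecutive copies, or as one of the overlaps. Reversing the pattern of these runs and overlaps gives an equivalent diagram of the same kind.
\end{enumerate}

\begin{definition}\label{def:approx}
Let $\approx$ be the equivalence relation generated by the equalities (R1)--(R4), with the exception of the tautology $E\circ\alpha\sim E'\circ\alpha$ for $k=1$.
\end{definition}

\begin{remark}
We allow arbitrary true equalities $\alpha\sim\alpha'$ and $E\sim E'$ as inputs. Requiring the inputs to be generated recursively can only make $\approx$ smaller, so Theorem~\ref{thm:main} covers that reading of the conjecture as well.
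\end{remark}

\section{Reflection of periodic words}

We now construct the diagrams in Theorem~\ref{thm:main}. Their flat positions follow a periodic word, chosen so that neither border has that period.

\begin{definition}\label{def:periodic}
Let $m\ge2$ be coprime to $n$, and let $O,C\subset\{0,\dots,n\}$ be sets of size $r\ge2$ with
\[
0\in O\subset m\ZZ,\qquad n\in C\subset n+m\ZZ,\qquad \max O<\min C.
\]
For a function $f\colon\ZZ/m\ZZ\to\{0,1\}$, let $D_f$ be the diagram with opening positions $O$, closing positions $C$, and $\eps(x)=f(x)$ at every flat position. Put $\bar f(x)=f(n-x)$, and write
\[
o=\min(O\setminus\{0\}),\qquad c=\max(C\setminus\{n\}),\qquad s=n-c.
\]
\end{definition}

The diagram $D_f$ is connected and has rank $r$. Its thick diagonals are $o+1,\dots,c$. We note that
\begin{equation}\label{eq:flat}
\text{every residue class modulo $m$ contains a flat position.}
\end{equation}
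Indeed, let $e\in\{1,\dots,m-1\}$ be the residue of $n$. The positions $1,\dots,m-1$ are smaller than $o$, hence flat. The position $n-e$ is a multiple of $m$ strictly between $c$ and $n$, hence flat.

\begin{theorem}\label{thm:family}
In the setting of Definition~\ref{def:periodic}, suppose that
\begin{enumerate}
\item $o\ne s$, $\gcd(o,s)=m$ and $c-o>m$;
\item $f(0)=f(n)$ and $f\ne\bar f$.
\end{enumerate}
Then $D_f\sim D_{\bar f}$. The $\approx$-class of $D_f$ is $\{D_f,D_f^*\}$, and it does not contain $D_{\bar f}$.
\end{theorem}

\begin{example}\label{ex:22}
Take $n=17$, $m=4$, $O=\{0,4\}$ and $C=\{9,17\}$. Then $o=4$, $s=8$ and $c-o=5$. Let $f$ be the indicator function of the class of $2$, so that $\bar f$ is the indicator function of the class of $3$. We obtain the two diagrams of Theorem~\ref{thm:main}:
\[
\ytableausetup{boxsize=.32cm,centertableaux}
D_f=\ydiagram{9+3,6+4,3+4,2+5,1+4,2}\qquad\qquad
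D_{\bar f}=\ydiagram{10+2,7+4,4+4,2+5,2+4,3}
\]
Write $R_\gamma$ for the Schur function of the ribbon whose row lengths, from bottom to top, are $\gamma$. Lemma~\ref{lem:det} below gives
\[
s_{D_f}=R_{243}R_{2443}-R_{24443}R_{23},\qquad
s_{D_{\bar f}}=R_{342}R_{3442}-R_{34442}R_{32}.
\]
These agree factor by factor, by rotation. For an example of rank three, keep the same $m$ and $f$, and take $n=21$, $O=\{0,4,8\}$ and $C=\{9,13,21\}$.
\end{example}

\begin{remark}\label{rem:mvw}
In the notation of \cite{MvW}, the first diagram of Example~\ref{ex:22} is $(3,2)\circ_W E$, where $E$ is the ribbon with row lengths $2,3$ and $W$ is a single cell. Three features occur together: $W$ is nonempty, the outer factor $(3,2)$ is not a ribbon, and the two copies of $W$ are attached in the same direction. They correspond to the failure of (R2), (R3) and (R4), respectively. Lemma~\ref{lem:isolated} below excludes these constructions for every possible presentation of the diagram.
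\end{remark}

We begin the proof with a form of the Hamel--Goulden determinant \cite{HG,CYY}, for which we include a short derivation. Given $g\colon\{1,\dots,n-1\}\to\mathbb{Q}$ and $0\le u<v\le n$, put
\begin{equation}\label{eq:theta}
\theta_g(u,v)=\sum_{t\ge0}\ \sum_{u<x_1<\dots<x_t<v}(-1)^t g(x_1)\cdots g(x_t)\,h_{x_1-u}h_{x_2-x_1}\cdots h_{v-x_t}.
\end{equation}
The term $t=0$ is $h_{v-u}$, and we set $\theta_g(u,v)=0$ for $v\le u$. If $g$ takes values in $\{0,1\}$, then \eqref{eq:theta} is, up to sign, the Schur function of the ribbon with word $g(u+1),\dots,g(v-1)$.

\begin{lemma}\label{lem:det}
Let $D$ be a connected skew diagram, and let $g$ be any function that agrees with $\eps$ at the flat positions. Then $\det(\theta_g(u,v))_{u\in O,\,v\in C}$ is independent of the choice of $g$, and equals $\pm s_D$.
\end{lemma}

\begin{proof}
Let $F$ be the set of flat positions with $\eps=1$. The north steps of the upper and lower paths are $O\cup F$ and $C\cup F$, respectively. Hence the Jacobi--Trudi identity reads
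\[
s_D=\det(h_{v-u})_{u\in O\cup F,\ v\in C\cup F}.
\]
The block indexed by $F\times F$ has the form $I+K$ with $K$ strictly upper triangular, so its determinant is $1$ and its inverse is $\sum_{t\ge0}(-K)^t$. Its Schur complement is therefore the matrix $(\theta_g(u,v))$ for the function $g$ that vanishes at all non-flat positions.

Increasing $g(x)$ by $a$ replaces $\theta_g(u,v)$ by $\theta_g(u,v)-a\,\theta_g(u,x)\theta_g(x,v)$. If $x\in O$, this adds multiples of row $x$ to the other rows. If $x\in C$, it adds multiples of column $x$ to the other columns. In both cases the determinant is unchanged.
\end{proof}

The next argument, which rotates every entry of a ribbon determinant, is the one used for ribbon staircases in \cite{RSvW}.

\begin{proposition}\label{prop:equal}
In the setting of Definition~\ref{def:periodic}, we have $D_f\sim D_{\bar f}$.
\end{proposition}

\begin{proof}
Let $u\in O$ and $v\in C$, so that $u+v\equiv n\pmod m$. The reflection $x\mapsto u+v-x$ permutes the chains in \eqref{eq:theta} and reverses their sequences of gaps. Moreover $f(u+v-x)=\bar f(x)$. Thus $\theta_f(u,v)=\theta_{\bar f}(u,v)$, and Lemma~\ref{lem:det} gives $s_{D_f}=\pm s_{D_{\bar f}}$. The sign is positive because skew Schur functions are nonzero and have nonnegative monomial coefficients.
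\end{proof}

We next give a condition under which no construction other than rotation can change a diagram. The proof of the lemma comes at the end of the section.

\begin{definition}\label{def:isolated}
Let $D$ be a connected skew diagram with $n$ diagonals, whose thick diagonals form a nonempty interval $o+1,\dots,c$. Put $s=n-c$ and $m=\gcd(o,s)$. We call $D$ \emph{isolated} if
\begin{enumerate}
\item[(a)] $\gcd(m,n)=1$;
\item[(b)] $o\ne s$ and $c-o>m$;
\item[(c)] neither border of $D$ has a word with period $m$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:isolated}
The $\approx$-class of an isolated diagram $D$ is $\{D,D^*\}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Proposition~\ref{prop:equal} gives $D_f\sim D_{\bar f}$. Since $f\ne\bar f$, we have $D_{\bar f}\ne D_f$ by \eqref{eq:flat}. The first thick diagonal of $D_{\bar f}$ is $o+1$, whereas that of $D_f^*$ is $s+1$, so $D_{\bar f}\ne D_f^*$.

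By Lemma~\ref{lem:isolated}, it suffices to check that $D_f$ is isolated. Conditions (a) and (b) hold by assumption. For (c), use \eqref{eq:flat} to choose flat positions congruent to $o$ and to $c$ modulo $m$. At these positions both border words have the values $f(0)$ and $f(n)$, which are equal. A border word with period $m$ would therefore have equal values at $o$ and $c$. But by \eqref{eq:borders}, each border word has different values at an opening and a closing position.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Theorem~\ref{thm:family} applied to Example~\ref{ex:22}.

For the second, consider the two largest primes below $n/\rho$. By the prime number theorem both are $(1-o(1))n/\rho$. For large $n$ their product exceeds $n$, so one of them, say $m$, does not divide $n$. Take
\[
O=\{0,m,\dots,(r-1)m\},\qquad C=\{n-rm,\dots,n-3m,n-2m\}\cup\{n\},
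\]
where the first part of $C$ consists of the numbers $n-jm$ with $2\le j\le r$. Since $n>(2r-1)m$, we have $\max O<\min C$. Also $o=m$, $s=2m$, and $c-o=n-3m>m$.

There are $2^{m-1}$ functions $f$ with $f(0)=f(n)$. The involution $x\mapsto n-x$ of $\ZZ/m\ZZ$ has at most $m/2+1$ orbits, so at most $2^{m/2+1}$ of these functions satisfy $f=\bar f$. Theorem~\ref{thm:family} applies to all the others, and they give distinct diagrams by \eqref{eq:flat}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:isolated}]
Rotation exchanges $o$ with $s$, and it exchanges and reverses the two border words. Hence $D^*$ is also isolated. It therefore suffices to show that if an isolated diagram $D$ is one side of a generating equality, then the other side is $D$ or $D^*$. This is clear for (R1), and for the equalities with $k=1$ in (R2) and (R3) that Definition~\ref{def:approx} allows. We show that no other case occurs.

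\smallskip
\emph{Composition.} Suppose $D=\alpha\circ E$ with $k\ge2$. Since $D$ has a thick diagonal, so does each translate of $E$. The first diagonal of the second translate has a single cell, and it lies between two thick diagonals of $D$. This is impossible, as the thick diagonals form an interval.

Suppose $D=E\circ\alpha$. Then $k$ divides $n$, and $d_x$ is constant on each block $(j-1)k<x\le jk$. So $k$ divides $o$ and $s$, and (a) forces $k=1$.

\smallskip
\emph{Amalgamated composition.} Suppose $D=\alpha\circ_\omega E$ with $k\ge2$, and let $E$ have $p+w$ diagonals. Then $n=kp+w$, and $w<p$ because the two copies of $\omega$ in $E$ are separated. The diagonals of $D$ are partitioned into the nonempty blocks
\[
J_i=(ip,\ ip+w]\quad(0\le i\le k),\qquad M_i=(ip+w,\ (i+1)p]\quad(0\le i<k).
\]
The blocks $J_0$ and $J_k$ are thin. Every other block $J_i$ carries one or two copies of $\omega$, so it is entirely thin or entirely thick. Each $M_i$ meets just one translate of $E$, and the sequence of numbers $d_x$ is the same on all the $M_i$.

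Assume first that some $x\in M_0$ is thick. Then $x+p\in M_1$ is thick, and hence so are all of $x,\dots,x+p$. These represent every residue modulo $p$, so all the blocks $M_i$ are entirely thick. The thick interval is then $(w,n-w]$. Thus $o=s=w$, contrary to (b).

Otherwise all the $M_i$ are thin, and the thick interval is a single block $J_i$ with $0<i<k$. Then $o=ip$ and $s=(k-i)p$, so $p$ divides $m$. It follows that $c-o=w<p\le m$, again contrary to (b).

\smallskip
\emph{Ribbon staircases.} Suppose $D$ has the form described in (R4). Let the border in question be a chain of $k$ copies of a ribbon with $p+w$ cells, overlapping in $w\ge1$ cells. Then $n=kp+w$, and the word of the border has period $p$. Each run of copies, and each overlap, occupies an interval of diagonals of the form $(ip,jp+w]$.

Removing the border from $D$ leaves a connected diagram occupying the diagonals $(o,c]$. So the next ribbon of the decomposition occupies exactly this interval. Hence $p$ divides both $o$ and $s=n-c$, and therefore $m$. The border word then has period $m$, contrary to (c).
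\end{proof}

\begin{remark}
Transposition exchanges $o$ with $s$, and reverses and complements each border word. So it preserves isolated diagrams. Consequently Theorems~\ref{thm:main} and~\ref{thm:family} remain true if the transposes of the equalities (R1)--(R4) are added to the generators of $\approx$.
\end{remark}

\section{Equivalence classes in rank two}

We finish by showing that, for a family of our examples, the equality $D_f\sim D_{\bar f}$ is the only one that $\approx$ misses. Their classes have four elements, in agreement with the prediction of \cite{RSvW,MvW} that the size of a class is a power of two.

\begin{theorem}\label{thm:class}
Let $D_f$ be as in Theorem~\ref{thm:family}, with $r=2$. Suppose either that $c-o>2m$, or that $D_f$ is the $22$-cell diagram of Example~\ref{ex:22}. Then the $\sim$-class of $D_f$ is
\[
\{D_f,\ D_f^*,\ D_{\bar f},\ D_{\bar f}^*\}.
\]
\end{theorem}

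We use three known results. First, a skew diagram equivalent to a connected one is connected \cite[\S6]{RSvW}, \cite{BRvW}. Second, a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$ \cite{FW}. Third, equivalent ribbons have factorizations $\alpha_1\circ\dots\circ\alpha_t$ and $\alpha_1'\circ\dots\circ\alpha_t'$ with each $\alpha_i'\in\{\alpha_i,\alpha_i^*\}$ \cite{BTvW}. We also need the following lemma.

\begin{lemma}\label{lem:difference}
Let $D$ be connected with $O=\{0,o\}$ and $C=\{c,n\}$, and suppose that $s=n-c$ differs from $o$. Let $D'\sim D$. After rotating $D'$ if necessary, it has the same opening and closing positions as $D$, and $\eps-\eps'$ is the restriction of a function $\zeta$ on $\ZZ$ of period $\gcd(o,s)$ satisfying $\zeta(n-x)=-\zeta(x)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $D'\sim D_f$. By Lemma~\ref{lem:difference} and \eqref{eq:flat}, we may assume that $D'=D_g$ for some $g\colon\ZZ/m\ZZ\to\{0,1\}$ with $g+\bar g=f+\bar f$. We must show that $g\in\{f,\bar f\}$. In Example~\ref{ex:22} this is immediate, since $g(0)+g(1)=0$ and $g(2)+g(3)=1$.

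Now suppose that $\ell=c-o>2m$. Taking the coefficient of $h_n$ in Lemma~\ref{lem:det} shows that the ribbons with words $f(1),\dots,f(\ell-1)$ and $g(1),\dots,g(\ell-1)$ are equivalent. Factor them as in \cite{BTvW}, omitting one-cell factors, and let $d\ge2$ be the size of the last factor. At positions not divisible by $d$, the word of a composition repeats the word of its last factor. Since $d$ divides $\ell$ and $\ell\equiv n\pmod m$, there is $f_1\in\{f,\bar f\}$ such that $g(x)=f_1(x)$ whenever $0<x<\ell$ and $d\nmid x$.

As $\ell$ is coprime to $m$, so is $d$. Thus for $1\le x\le m$, at least one of $x$ and $x+m$ is not divisible by $d$, and both are less than $\ell$. Hence $g=f_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:difference}]
Grade the polynomial ring $\mathbb{Q}[h_1,h_2,\dots]$ by giving every variable degree one. For any connected diagram, the lowest part of the determinant in Lemma~\ref{lem:det} is $\det(h_{v-u})_{u\in O,v\in C}$, of degree $|O|$. This is nonzero: matching $O$ with $C$ in increasing order gives the unique term minimizing $\sum(v-u)^2$. For $D$, the lowest part is
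\[
h_ch_{n-o}-h_nh_\ell,\qquad\text{where }\ell=c-o.
\]
So $D'$ has rank two, with the same $n$ and the same set $\{o,s\}$. After a rotation it has the same $O$ and $C$, and the two determinants are equal, with the same sign. Rotating both diagrams if needed, we may assume that $c>n-o$.

Put $\zeta=\eps-\eps'$ at the flat positions, leaving $\zeta(o)$ and $\zeta(c)$ to be chosen, and set
\[
Q_{uv}=\sum_{u<x<v}\zeta(x)\,h_{x-u}h_{v-x}.
\]
Comparing the parts of degree three in Lemma~\ref{lem:det} gives, for every choice of these two values,
\begin{equation}\label{eq:first}
h_nQ_{oc}+h_\ell Q_{0n}=h_cQ_{on}+h_{n-o}Q_{0c}.
\end{equation}
No $Q_{uv}$ involves $h_n$, so $Q_{oc}=0$. Neither $Q_{on}$ nor $Q_{0c}$ involves $h_c$. Reducing \eqref{eq:first} modulo $h_\ell$ therefore shows that both are divisible by $h_\ell$. Thus $Q_{0c}$ is a scalar multiple of $h_oh_\ell$, and $Q_{on}$ is a scalar multiple of $h_\ell h_s$. Choose $\zeta(o)$ to make the first vanish, and $\zeta(c)$ to make the second vanish. Then \eqref{eq:first} gives $Q_{0n}=0$.

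The equation $Q_{uv}=0$ says that $\zeta(u+v-x)=-\zeta(x)$ for $u<x<v$. Hence
\[
\zeta(x)=-\zeta(c-x)=\zeta(x+s)\quad(0<x<c),\qquad
\zeta(x)=-\zeta(n-x)=\zeta(x+o)\quad(0<x<n-o).
\]
The word $\zeta(1),\dots,\zeta(n-1)$ thus has periods $o$ and $s$. Its length is at least $o+s$, so by \cite{FW} it has period $\gcd(o,s)$. Its periodic extension is the required function.
\end{proof}

\begin{thebibliography}{BRvW09}

\bibitem[BRvW09]{BRvW} F.~Barekat, V.~Reiner and S.~van Willigenburg, \emph{Corrigendum to ``Coincidences among skew Schur functions''}, Adv. Math. \textbf{220} (2009), 1655--1656.

\bibitem[BTvW06]{BTvW} L.~J.~Billera, H.~Thomas and S.~van Willigenburg, \emph{Decomposable compositions, symmetric quasisymmetric functions and equality of ribbon Schur functions}, Adv. Math. \textbf{204} (2006), 204--240.

\bibitem[CP26]{ChanPak} S.~H.~Chan and I.~Pak, \emph{Equality conditions for correlation inequalities}, arXiv:2607.06275.

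\bibitem[CYY05]{CYY} W.~Y.~C.~Chen, G.-G.~Yan and A.~L.~B.~Yang, \emph{Transformations of border strips and Schur function determinants}, J. Algebraic Combin. \textbf{21} (2005), 379--394.

\bibitem[FW65]{FW} N.~J.~Fine and H.~S.~Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 109--114.

\bibitem[HG95]{HG} A.~M.~Hamel and I.~P.~Goulden, \emph{Planar decompositions of tableaux and Schur function determinants}, European J. Combin. \textbf{16} (1995), 461--477.

\bibitem[MvW09]{MvW} P.~R.~W.~McNamara and S.~van Willigenburg, \emph{Towards a combinatorial classification of skew Schur functions}, Trans. Amer. Math. Soc. \textbf{361} (2009), 4437--4470.

\bibitem[RSvW07]{RSvW} V.~Reiner, K.~M.~Shaw and S.~van Willigenburg, \emph{Coincidences among skew Schur functions}, Adv. Math. \textbf{216} (2007), 118--152.

\bibitem[Sta02]{Stanley} R.~P.~Stanley, \emph{The rank and minimal border strip decompositions of a skew partition}, J. Combin. Theory Ser. A \textbf{100} (2002), 349--375.

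\bibitem[Yea15]{Yeats} K.~Yeats, \emph{A Hopf algebraic approach to Schur function identities}, arXiv:1511.06337.

\end{thebibliography}

\end{document}
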